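# Uniformly most powerful Bayesian tests characterize one-parameter exponential families

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniformly most powerful Bayesian test uses a prior that, whichever alternative is true, makes the Bayes factor as likely as possible to exceed a given threshold. Such tests are known to exist for one-sided hypotheses in one-parameter exponential families. This article proves the converse for i.i.d. data and a point null hypothesis. If the distributions in the model are mutually absolutely continuous and the tests exist for all large sample sizes and thresholds, then the alternatives lie on one side of the null in a one-parameter exponential family. No smoothness, dimension, connectedness or moment condition is imposed. Examples show that neither bounded thresholds nor bounded sample sizes suffice, and that mutual absolute continuity cannot be dropped.

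## 1. Introduction

Classical testing theory contains a theorem and its converse. One-sided hypotheses in one-parameter exponential families admit uniformly most powerful tests (UMPTs). Conversely, under mild conditions, a model that admits such tests at one level for every sample size is an exponential family [Pfanzagl (1968)]. Johnson (2013) introduced uniformly most powerful Bayesian tests (UMPBTs), proved the Bayesian version of the first statement in his Lemma 1, and asked in which other settings these tests exist. The present article proves the Bayesian version of the converse.

Later work has mainly supplied further constructions. Goddard and Johnson (2016) restricted the class of competing priors. Grünwald, de Heide and Koolen (2019) related the exponential family solution to growth-optimal e-variables. The closest work is that of Nikooienejad and Johnson (2021). They showed that a UMPBT exists when one likelihood ratio rejection region contains all the others, applied this to a noncentral $\chi^2$ statistic, and gave a numerical argument against existence for the $t$-test. They also noted the difficulty of finding general necessary conditions.

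Pfanzagl's theorem does not provide such conditions. A UMPBT competes only with Bayes factors at the same threshold, rather than with all tests of the same size. Its prior may be a mixture, and may change arbitrarily with the threshold and the sample size. In fact, the literal analogue of Pfanzagl's theorem, with a single threshold, is false (Section 3.1).

To fix notation, let $P_0$ be a null distribution on an arbitrary sample space. Let the alternatives $P_\theta\ne P_0$ be indexed by an arbitrary measurable space $\Theta$. Assume that they have strictly positive densities $f_\theta(x)$ with respect to $P_0$, jointly measurable in $(\theta,x)$. Densities and unmarked integrals are always taken with respect to $P_0$ or its powers. For an i.i.d. sample of size $n$, write
$$L_f=\prod_{i=1}^n f(x_i),\qquad B_\pi=\int_\Theta L_{f_\theta}\,\pi(d\theta).$$
Thus $B_\pi$ is the Bayes factor for the prior $\pi$. The law of a sample from a density $f$ is denoted by $P_f$.

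**Definition** [Johnson (2013)]. A prior $\pi^*$ is a UMPBT($\gamma$) at sample size $n$ if
$$P_\theta(B_{\pi^*}>\gamma)\ge P_\theta(B_\pi>\gamma)$$
for every $\theta\in\Theta$ and every prior $\pi$ on $\Theta$.

Section 2 states and proves the characterization. Section 3 shows that its hypotheses are needed, and Section 4 discusses its scope.

## 2. One-parameter exponential family models

**Theorem 1.**

1. *Suppose that, for some $n_0$ and $\gamma_0>1$, a UMPBT($\gamma$) exists whenever $n\ge n_0$ and $\gamma\ge\gamma_0$. Then there is a real statistic $T$ such that, for every $\theta$,*
$$f_\theta=\exp[\eta(\theta)T-A(\theta)]\quad\text{a.e.},\qquad \eta(\theta)>0. \tag{1}$$
2. *Conversely, suppose that (1) holds and that $\eta(\Theta)$ is relatively closed in $\{\eta>0:\int e^{\eta T}<\infty\}$. Then a UMPBT($\gamma$) exists for all $n\ge1$ and $\gamma>1$.*

Part 2 is essentially Johnson's lemma, with closedness ensuring that his minimization problem has a solution.

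*Proof of part 2.* Let $g(\eta)=[\log\gamma+n\log\int e^{\eta T}]/\eta$. If $B_\pi>\gamma$, then $L_{f_\theta}>\gamma$ for some $\theta$, so $\sum T(x_i)>\inf_{\eta(\Theta)}g$. A point mass at a minimizer is therefore a UMPBT. The function $g$ is lower semicontinuous and tends to infinity at zero. If no minimizer exists, the infimum is thus $\lim_{\eta\to\infty}g(\eta)=n\operatorname{ess\,sup}T$. All rejection regions are then null, and every prior is a UMPBT. ∎

The rest of this section proves part 1, whose hypothesis is assumed throughout. Say that positive functions $l,l'$ have the same *direction*, written $l\sim l'$, if $\log l'=a\log l+b$ with $a>0$. It must be shown that all $f_\theta$ have the same direction.

The proof associates a direction with each threshold $e^{nr}$, depending continuously on $r$ (Section 2.3). It then shows that the available directions form a totally disconnected set (Section 2.4). The direction therefore cannot change.

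### 2.1. Finite sample properties

Grouping the observations into blocks reduces the problem to $n_0=1$, because a sum of i.i.d. variables is constant only if its terms are. For $t\ge\log\gamma_0$, let $\pi_t$ be a UMPBT($e^t$) and let $R_t=\{B_{\pi_t}>e^t\}$. Dependence on $n$ is suppressed.

Let $\mathcal L$ be the closure of $\{f_\theta\}$ under convergence in $P_0$-probability. Its elements are nonnegative, with integral at most one. Let $\mathcal Q$ consist of the strictly positive densities in $\mathcal L$ other than $1$. Let $\mathcal B$ be the closure in probability of the set of Bayes factors. It is convex and contains $L_l$ for every $l\in\mathcal L$.

By the lemmas of Scheffé and Fatou,
$$\beta_q(t):=P_q(R_t)=\max_{B\in\mathcal B}P_q(B>e^t),\qquad q\in\mathcal Q. \tag{2}$$
In particular, $\beta_q$ is nonincreasing. Put
$$\mu_q(t,t']=\beta_q(t)-\beta_q(t'),\qquad \alpha(t)=\sup_{B\in\mathcal B}P_0(B>e^t)=\sup_\pi P_0(B_\pi>e^t)\le e^{-t}.$$
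Since $\beta_q(t)\ge P_q(L_q>e^t)$ and $\beta_q(t')\le e^t\alpha(t')+\int(L_q-e^t)_+$,
$$\mu_q(t,t']\ge e^t\,[P_0(L_q>e^t)-\alpha(t')]. \tag{3}$$

The first lemma describes the effect of moving prior mass.

**Lemma 1.** *Let $q\in\mathcal Q$, $L\in\mathcal B$, $m\ge3$ and $0<u\le m$. For measurable $V\subset\Theta$, define*
$$\omega_q(V,L)=\sup_{\rho(V)=1}P_q\big(B_\rho>e^{t-2},\ L\le e^{t+5m}\big),$$
*with value zero if $V$ is empty.*

*(a) If $\mu_q(t,t+u]>e^{4m}\omega_q(V,L)$, then $\pi_s(V)<e^{-3m}$ for some $s\in[t,t+u]$.*

*(b) If $\pi_s(V)<e^{-3m}$ for some $s\in[t,t+m]$, then $\mu_q(t+m,t+2m]\le\omega_q(V^c,L)$.*

*Proof.* Put $\varepsilon=e^{-3m}$.

(a) Suppose that $\pi_s(V)\ge\varepsilon$ for all $s\in[t,t+u]$. For each such $s$, write $B_{\pi_s}=(1-\varepsilon)B+\varepsilon B_\rho$ with $B\in\mathcal B$ and $\rho(V)=1$. Set $B'=(1-\varepsilon/4)B+(\varepsilon/4)L$. On $R_s\cap\{B_\rho\le e^s/4\}$,
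$$B'>e^s(1-\varepsilon/4)^2/(1-\varepsilon)\ge e^{s+\varepsilon/4}.$$
Also $B'>2e^s$ when $L>8e^s/\varepsilon$. Hence (2) gives $\mu_q(s,s+\varepsilon/4]\le\omega_q(V,L)$. At most $4m/\varepsilon+1\le e^{4m}$ such intervals cover $(t,t+u]$, which contradicts the hypothesis.

(b) Here $B_{\pi_s}\le B_\rho+\varepsilon B$ with $\rho(V^c)=1$ and $B\in\mathcal B$. On $R_s$, one has $(B+L)/2>e^s/(4\varepsilon)\ge e^{t+2m}$ unless both $B_\rho>e^s/2$ and $L\le e^s/(2\varepsilon)$. Apply (2). ∎

### 2.2. Large sample properties

For a density $y$ and $l\in\mathcal L$, let $D(y\|l)=\int y\log(y/l)\ge0$ and $K(y)=D(y\|1)$. When $K(y)<\infty$,
$$\int y\log l=K(y)-D(y\|l).$$
Both $K$ and $D(y\|\cdot)$ are lower semicontinuous, the latter by Fatou's lemma and the bound $y\log(l/y)\le2\sqrt{yl}$.

For strictly positive $l\in\mathcal L$, put
$$\psi_l(\lambda)=\log\int l^\lambda,\qquad I_l(r)=\sup_{\lambda\ge0}[\lambda r-\psi_l(\lambda)].$$
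Cramér's theorem on the line, which needs no moment assumption [Dembo and Zeitouni (1998), Section 2.2], gives
$$P_0(L_l>e^{nr})\ge e^{-nI_l(r')-o(n)},\qquad r<r'. \tag{4}$$

For $q\in\mathcal Q$ and $0<r<K(q)$, there is a unique $\lambda\in(0,1)$ with $\psi_q'(\lambda)=r$. The density $y_{q,r}\propto q^\lambda$ satisfies
$$\int y_{q,r}\log q=r,\qquad K(y_{q,r})=I_q(r),\qquad D(y_{q,r}\|q)=F_q(r):=I_q(r)-r.$$
Here $F_q'(r)=\lambda-1\in(-1,0)$. As $r\uparrow K(q)$, one has $0<F_q(r)\le-\psi_q(\lambda)\to0$ and $y_{q,r}\to q$ in $L^1$. Accordingly set $F_q(K(q))=0$ and $y_{q,K(q)}=q$, even if $K(q)=\infty$.

Finally, define
$$G_q(r)=\sup\Big\{-(a+b)r-\log\int q\,l^{-a}(l')^{-b}\Big\},$$
where $a,b\ge0$ and $l,l'\in\mathcal L$ are strictly positive. This function is convex and nonincreasing, and $G_q\ge F_q$ on $(0,K(q))$. Jensen's inequality gives $G_q(r)\le D(y\|q)$ whenever $K(y)\le r$. Taking $y\propto q^\lambda$ with $\lambda$ small shows that $G_q$ is finite, hence continuous, on $(0,\infty)$. Taking $y=q$ shows that it vanishes for $r\ge K(q)$.

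Applying (2) to $(L_l+L_{l'})/2$ and using Markov's inequality gives
$$1-\beta_q(nr)\le e^{-nG_q(r)+o(n)}. \tag{5}$$
The next lemma shows that components with exponentially small prior mass cannot help to attain this bound.

**Lemma 2.** *Let $q\in\mathcal Q$, let $U\subset\Theta$ be measurable, and let $y$ be a density with $K(y)<\infty$. Let $r,c,\varepsilon,\zeta>0$ and $\delta\in(0,1)$ satisfy*
$$\zeta<\delta\varepsilon,\qquad \zeta+\delta[K(y)-r]<c.$$
*Suppose that*

*(i) for all large $n$, $\pi_{s_n}(U^c)\le e^{-cn}$ for some $s_n\in[nr,n(r+\zeta)]$;*

*(ii) $\sup_{\rho(U)=1}P_y(B_\rho>e^{n(r-\varepsilon)})\to0$.*

*Then $D(y\|q)\ge G_q(r+\zeta)$.*

*Proof.* Assume that $D=D(y\|q)$ is finite. Let $a_n=1-\beta_q(s_n)$, which is positive because $q>0$ and $P_0(R_{s_n})<1$.

For a large sample size $N$, put $k=\lceil\delta N\rceil$ and $n=N-k$. There are priors $\rho,\rho'$ with $\rho(U)=1$ and $\pi_{s_N}\le\rho+e^{-cN}\rho'$. By (2), the first $n$ observations satisfy $B_\rho+B_{\rho'}\le2e^{s_n}$ with $P_q$-probability at least $a_n$.

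Fix such observations and draw the other $k$ from $y$. Each of $B_\rho,B_{\rho'}$ is multiplied by the Bayes factor of its posterior for the new observations. With probability tending to one, uniformly, the two multipliers are at most $e^{k(r-\varepsilon)}$ and $e^{kK(y)+o(k)}$. The first bound is (ii). The second follows from $P_y(B>kL_y)\le1/k$ and the law of large numbers. On this event, for large $N$,
$$B_{\pi_{s_N}}\le2e^{Nr+N\zeta}\big[e^{-k\varepsilon}+e^{-cN+k(K(y)-r)+o(N)}\big]\le e^{s_N}.$$

Again by the law of large numbers, an event for $k$ observations with $P_y$-probability at least $1/2$ has $P_q$-probability at least $e^{-kD-o(k)}$. Thus $a_N\ge a_ne^{-kD-o(k)}$. Iteration gives $a_N\ge e^{-ND-o(N)}$, and comparison with (5) completes the proof. ∎

Call $l\in\mathcal L$ *optimal at rate* $r$ if, for all $q\in\mathcal Q$ and all densities $y$ with $K(y)<\infty$,
$$D(y\|q)<G_q(r)\quad\Longrightarrow\quad\int y\log l\ge r. \tag{6}$$

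**Lemma 3.** *Every $p\in\mathcal Q$ with $K(p)<\infty$ is optimal at rate $K(p)$. If $p,q\in\mathcal Q$ and $K(p)\le K(q)\le\infty$, then*
$$-\log\int\sqrt{pq}\le F_q(K(p)). \tag{7}$$
*In particular, $K$ is injective on $\mathcal Q$. If also $K(q)<\infty$, then*
$$D(q\|p)\le K(q)-K(p). \tag{8}$$

*Proof.* Let $p,q\in\mathcal Q$, let $r_j$ increase strictly to $K(p)$, and let $y_j\to y$ in $L^1$. The main step is the implication
$$D(y_j\|q)<G_q(r_j)\ \text{ for all }j,\quad K(y_j)-r_j\to d\in\mathbb R\quad\Longrightarrow\quad D(y\|p)\le d. \tag{9}$$

Suppose that (9) fails. The variational formula $D(y\|p)=\sup_g[\int yg-\log\int pe^g]$, over bounded $g$, provides $g$ and $\varepsilon>0$ with
$$\int pe^g<1,\qquad \int yg>d+3\varepsilon.$$
Let $U=\{\theta:\int f_\theta e^g\le1\}$. Hoeffding's inequality for the sample mean of $e^g$ gives $c>0$ and events $H$ such that $P_p(H^c)\le e^{-11cn}$ and $P_\theta(H)\le e^{-11cn}$ for all $\theta\notin U$. With $m=cn$, it follows that
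$$e^{4m}\omega_p(U^c,L_p)\le e^{4m}(1+e^{5m+2})e^{-11cn}=O(e^{-2cn}).$$

Choose $\delta\in(0,1)$ and $0<\zeta<\min\{c,\delta\varepsilon,K(p)\}$ with $\zeta+\delta(d+2\varepsilon)<c$. Fix a large $j$ and put $r=r_j-\zeta$. The properties of $F_p$ give $F_p(r)<\zeta$, whether or not $K(p)$ is finite. So (3) and (4) give $\mu_p(nr,n(r+\zeta)]\ge e^{-\zeta n}$ for large $n$. Lemma 1(a) now yields condition (i) of Lemma 2.

If $\rho(U)=1$, then $P_{y_j}(B_\rho e^{\sum g(x_i)}>nL_{y_j})\le1/n$. Since $K(y_j)-\int y_jg<r-\varepsilon$, condition (ii) holds for $y_j$. Also $K(y_j)-r<d+2\varepsilon$. Lemma 2 gives $D(y_j\|q)\ge G_q(r_j)$, a contradiction. This proves (9).

Taking $y_j=y$ in (9) proves the optimality of $p$, and taking $y_j=q$ proves (8). For (7), take $y_j=y_{q,s_j}$ with $r_j<s_j<K(p)$ and $s_j-r_j\to0$. Then $y=y_{q,K(p)}$ satisfies $D(y\|p)\le D(y\|q)=F_q(K(p))$. By Jensen's inequality, $-\log\int\sqrt{pq}$ is at most the average of these two divergences. ∎

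**Lemma 4.** *The space $\mathcal L$ is compact. With at most one exception, its strictly positive nonconstant elements belong to $\mathcal Q$ and have finite $K$. For each $l\in\mathcal L$, mixtures of the $f_\theta$ in shrinking neighborhoods of $l$ converge to $l$ in probability.*

*Proof.* If $q_j\in\mathcal Q$ and $K(q_j)$ has a finite limit, then $q_j$ converges in $L^1$ by (8) and Pinsker's inequality. For the first two assertions, it remains to show that all sequences with $K(q_j)\to\infty$ converge to the same limit. If some $q\in\mathcal Q$ has $K(q)=\infty$, this follows from (7). Suppose therefore that $K$ is finite on $\mathcal Q$.

For $K(p)<K(q)$ and $M\le e^{K(p)}$, inequality (7) and the bound $\int q^\lambda\ge M^{\lambda-1}\int q1_{\{q\le M\}}$ give
$$\int\sqrt{pq}\ge\int q1_{\{q\le M\}}.$$
Let $\xi,\xi'$ be weak $L^2$ limits of $\sqrt{q_j},\sqrt{p_i}$ along two sequences on which $K\to\infty$. Letting $j\to\infty$ and then $i\to\infty$ gives, for every $M$,
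$$\int\xi\xi'\ge\limsup_j\int q_j1_{\{q_j\le M\}}. \tag{10}$$
With $\xi'=\xi$, this implies
$$\limsup_j\big\|\sqrt{q_j}1_{\{q_j\le M\}}-\xi\big\|_2^2\le2\sup_j\big\|\xi1_{\{q_j>M\}}\big\|_2.$$
The right side tends to zero as $M\to\infty$, because $P_0(q_j>M)\le1/M$. Hence $\sqrt{q_j}\to\xi$ in probability. Now (10) gives $\int\xi\xi'\ge\int\xi^2$, and symmetry gives $\xi=\xi'$.

For the last assertion, use sample size one and let $f_{\theta_j}\to l$. By (2),
$$\limsup_j\int_{R_t^c}f_{\theta_j}\le\limsup_j\int f_{\theta_j}1_{\{f_{\theta_j}\le e^t\}}\le\int l.$$
Since $\int(l-f_{\theta_j})_+\to0$, it follows that $\limsup_j\int_{R_t^c}|f_{\theta_j}-l|\le\int_{R_t}l$. This bound passes to mixtures. Let $t\to\infty$ and use $P_0(R_t)\le e^{-t}$. ∎

**Lemma 5.** *Let $v\ge0$ be bounded. Suppose that each $\theta\in V$ satisfies $\int vf_\theta^\lambda\le e^{\lambda r-a}$ for some $\lambda\ge0$. Then, for every $r'>r$,*
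$$\sup_{\rho(V)=1}\int L_v1_{\{B_\rho>e^{nr'}\}}\le e^{-na+o(n)}.$$

*Proof.* Fix $a''<a'<a$. The functions $\log\int vf_\theta^\lambda-\lambda r$ are convex in $\lambda$ and uniformly bounded above at $0$ and $1$. Round exponents up on a fine grid when they are at most $1/2$, round the others down, and cap them at a large constant. By convexity, each $\theta\in V$ then satisfies $\int vf_\theta^\lambda\le e^{\lambda r'-a'}$ for some $\lambda$ in a fixed finite subset of $(0,\infty)$.

If a mixture exceeds a threshold, so does its normalized restriction to some cell of any finite partition. It is therefore enough to treat one $\lambda$ at a time.

For $\lambda\ge1$, Jensen's inequality gives $\int L_vB_\rho^\lambda\le e^{n(\lambda r'-a')}$. For $\lambda<1$, the functional $\int vl^\lambda$ is continuous in probability on nonnegative functions with integral at most one. Lemma 4 thus gives a finite partition in each cell of which every mixture $\bar f$ satisfies $\int v\bar f^\lambda\le e^{\lambda r'-a''}$. For a prior on one cell, write $B_\rho$ as a product of predictive densities and integrate successively, as in Le Cam's (1986) argument for convex hulls. This gives $\int L_vB_\rho^\lambda\le e^{n(\lambda r'-a'')}$. Markov's inequality finishes the proof. ∎

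### 2.3. Optimal alternatives at exponential thresholds

Put
$$K^*=\sup_\theta K(f_\theta),\qquad E(r)=\inf_\theta I_{f_\theta}(r).$$
On $(0,K^*)$ the function $E$ is finite and nondecreasing, and Lemma 5 gives
$$\alpha(nr')\le e^{-nE(r)+o(n)},\qquad r'>r. \tag{11}$$

**Lemma 6.** *The pairs $(r,l)$ with $l$ optimal at rate $r$ form a closed subset of $(0,K^*)\times\mathcal L$. For such a pair, $l>0$ a.e. and $P_0(l>e^r)>0$. Any two elements optimal at the same rate $r<K^*$ have the same direction.*

*Proof.* Closedness follows from the continuity of $G_q$ and the upper semicontinuity of $\int y\log l$.

Choose $q\in\mathcal Q$ with $K(q)>r$, and apply (6) to the positive density $y=y_{q,s}$, where $r<s<K(q)$. The inequality $\int y\log l\ge r$ forces $l>0$. Together with $\int l\le1$, it also forces $P_0(l>e^r)>0$.

Consider the convex class of bounded densities that vanish outside $S_M=\{|\log l|+|\log q|\le M\}$ for some $M$. For large $M$, the density proportional to $1_{S_M}$ satisfies $\int y\log l\le K(y)<r$. Hence (6) and the Lagrange multiplier theorem give $a\ge0$ such that
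$$D(y\|q)+a\Big(\int y\log l-r\Big)\ge G_q(r)$$
throughout the class. Take $y\propto ql^{-a}1_{S_M}$ and let $M\to\infty$. It follows that
$$z=q\,(le^{-r})^{-a}e^{G_q(r)}$$
has integral at most one. Since $G_q(r)>0$, necessarily $a>0$.

Let $z'$ be obtained in the same way from another optimal element $l'$. The definition of $G_q$ gives $\int\sqrt{zz'}\ge1$. Thus $z=z'$, and $l\sim l'$. ∎

**Lemma 7.** *If $0<r<K^*$ and $E$ has a finite positive derivative at $r$, then some element is optimal at rate $r$.*

*Proof.* Write $E=E(r)$ and $\lambda=E'(r)$. Call a sequence $q_j$ in $\{f_\theta\}$ *extremal* if $\limsup I_{q_j}(r_j)\le E$ for some $r_j\to r$.

*Step 1: limits of extremal sequences.* If an extremal sequence converges to $l$, then there are $\lambda_j\to\lambda$ such that
$$q_j^{\lambda_j}\to l^\lambda\ \text{in }L^1,\qquad y_l:=l^\lambda e^{E-\lambda r}\ \text{is a density}. \tag{12}$$
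To see this, let $\phi_j(s)=I_{q_j}(s)-E-\lambda(s-r)$ and $0<\varepsilon<\lambda/4$. Choose $h\in(0,1]$ so that $\phi_j\ge-\varepsilon h$ on $[r-h,r+h]$ for all $j$. Eventually $\phi_j(r_j)\le\varepsilon h$ and $|r_j-r|\le h/2$. Convexity then gives
$$\phi_j(s)\ge-\varepsilon h-4\varepsilon|s-r|\quad\text{for all }s.$$
An affine function separates the two sides. By Legendre duality, $\psi_{q_j}(\kappa)\le\kappa r-E+\varepsilon$ for some $\kappa$ within $4\varepsilon$ of $\lambda$. Hence there are $\lambda_j\to\lambda$ with $\limsup\psi_{q_j}(\lambda_j)\le\lambda r-E$.

For $0<\kappa<\lambda$, uniform integrability and extremality give $\log\int l^\kappa=\lim\psi_{q_j}(\kappa)\ge\kappa r-E$. Letting $\kappa\uparrow\lambda$ and using the lemmas of Fatou and Scheffé proves (12).

Now choose $r_j$ decreasing strictly to $r$, and $p_j\in\{f_\theta\}$ with $I_{p_j}(r_j)\to E$. By compactness, assume $p_j\to l$. Let $y_j\propto p_j^{\lambda_j}$ be the densities converging to $y_l$ supplied by (12).

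*Step 2: the prior concentrates near $l$.* Let $\mathcal N$ be an open neighborhood of $l$, and let $U=\{\theta:f_\theta\in\mathcal N\}$. Consider $l'\in\mathcal L\setminus\mathcal N$. If $l'$ is the limit of an extremal sequence, then $y_{l'}\ne y_l$, so there is a bounded $g$ with $\int y_lg=0$ and $\int y_{l'}e^g<1$. Otherwise put $g=0$.

For some $c>0$, every $f_\theta$ near $l'$ satisfies
$$\int vf_\theta^\kappa<e^{\kappa(r-c)-E-3c}\quad\text{for some }\kappa\ge0\text{ and }v\in\{1,e^g\}.$$
Indeed, a sequence of counterexamples with $c\to0$ would be extremal, by the case $v=1$. The case $v=e^g$ would then contradict (12).

Cover $\mathcal L\setminus\mathcal N$ by finitely many of these neighborhoods, and take the smallest $c$. Let $H$ be the event that each of the corresponding functions $g$ has sample mean at least $-c$. Lemma 5 and Hoeffding's inequality give $c_1>0$ such that, for large $j$ and $n$,
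$$\sup_{\rho(U^c)=1}P_0(B_\rho>e^{nr-2},\,H)\le e^{-n(E+c_1)},\qquad P_{y_j}(H^c)\le e^{-c_1n}.$$
With $c_2=c_1/(2\lambda+2)$, a change of measure gives, for large $j$,
$$P_0(L_{p_j}>e^{n(r-c_2)},\,H^c)\le e^{n[\psi_{p_j}(\lambda_j)-\lambda_j(r-c_2)-c_1]}\le e^{-n(E+c_2)}.$$
Take $t=nr$ in Lemma 1, and split according to whether $L_{p_j}\le e^{n(r-c_2)}$. By (11) and continuity of the function $E$ at $r$,
$$\omega_{p_j}(U^c,L_{p_j})\le e^{n(r-c_2)}\alpha(nr-2)+2e^{nr+5m-n(E+c_2)}\le e^{n(r-E-c_2)+5m+o(n)}.$$

Put $c_3=c_2/11$ and $m=c_3n$, and let $0<\zeta<c_3$. Since $E(r+\zeta/2)>E$, inequalities (3), (4) and (11) give, for a large fixed $j$ and all large $n$,
$$\mu_{p_j}(nr,n(r+\zeta)]\ge e^{n(r-E-c_3)}.$$
By Lemma 1(a), condition (i) of Lemma 2 holds with $c=c_3$ for every such $\zeta$.

*Step 3: $l$ is optimal.* Otherwise there are $q,y$ with $K(y)<\infty$, $D(y\|q)<G_q(r)$ and $\int y\log l<r$. After truncation, $y$ may be taken to be bounded. Then $\int yl^\kappa<e^{\kappa(r-2\varepsilon)-a}$ for some $\kappa\in(0,1)$ and $\varepsilon,a>0$.

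Choose $\mathcal N$ so that this inequality persists throughout $\mathcal N$. Lemma 5 gives condition (ii) of Lemma 2, and Step 2 gives condition (i). Fix a small $\delta$ and let $\zeta\downarrow0$. Lemma 2 gives $D(y\|q)\ge G_q(r)$, a contradiction. ∎

**Lemma 8.** *For $p\in\mathcal Q$, every rate in $[K(p),K^*)$ has an optimal element.*

*Proof.* Assume $K(p)<K^*$. By Lemmas 3, 4 and 6, the rates with an optimal element form a closed subset of $(0,K^*)$ containing $K(p)$. It suffices to show that each such rate $r_0$ is a limit of larger ones.

Suppose not, and let $l$ be optimal at $r_0$. Monotone functions are differentiable almost everywhere, so Lemma 7 gives $r_j\downarrow r_0$, with $r_j>r_0$, at which $E'(r_j)=0$. Choose $s_j\in(r_0,r_j)$ and $q_j\in\{f_\theta\}$ with
$$\frac{E(r_j)-E(s_j)}{r_j-s_j}\to0,\qquad I_{q_j}(r_j)\le E(r_j)+(r_j-s_j)^2.$$
The slope of $I_{q_j}$ over $[s_j,r_j]$ tends to zero. Its slopes to the right of $K(q_j)$ are at least one. Hence eventually $s_j<K(q_j)$, and $y_j:=y_{q_j,s_j}\propto q_j^{\lambda_j}$ with $\lambda_j\to0$. Since $F_{q_j}(s_j)<G_{q_j}(r_0)$, optimality gives $\int y_j\log l\ge r_0$.

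Because $P_0(l>e^{r_0})>0$, the function $I_l$ is finite and continuous near $r_0$, and the supremum defining $I_l(r_0)$ is attained at some $\kappa>0$. By (4) and (11), $E\le I_l$ near $r_0$. Thus $\limsup K(y_j)\le I_l(r_0)$. For the density $y\propto l^\kappa$,
$$D(y_j\|y)\le K(y_j)-I_l(r_0),$$
so $y_j\to y>0$ in $L^1$.

Finally, $\int y_j\log q_j=s_j>0$ and $\int y_j\log^+q_j\le K(y_j)+\log2$. Therefore $\int y_j|\log q_j|$ is bounded, and $\log q_j$ is bounded in $P_0$-probability. As $\lambda_j\to0$, this forces $y_j\to1$. Then $l$ is constant, which is incompatible with $\int l\le1$ and $P_0(l>e^{r_0})>0$. ∎

### 2.4. Local alternatives

The next lemma says that every tangent to $\mathcal Q$ points along an exponential family through the null.

**Lemma 9.** *Let $q\in\mathcal Q$ have $\sigma^2=\operatorname{Var}_q(\log q)<\infty$, and let $s\in L^2(P_q)$. Suppose that, for each $h>0$, there are $q_{h,n}\in\mathcal Q$ with*
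$$\sqrt n\,(\sqrt{q_{h,n}}-\sqrt q)\to\tfrac12hs\sqrt q\quad\text{in }L^2.$$
*Then $s$ is a multiple of $\log q-K(q)$.*

*Proof.* Suppose not. Write $K=K(q)$ and $w=(\log q-K)/\sigma$. After rescaling, $s=aw+bw^\perp$, where $1,w,w^\perp$ are orthonormal in $L^2(P_q)$, $a^2+b^2=1$ and $b>0$. Put
$$S=\log L_q,\qquad W=n^{-1/2}\sum w(x_i),\qquad Z=n^{-1/2}\sum w^\perp(x_i),$$
and let the subscript $h$ refer to $q_{h,n}$. Local asymptotic normality and Le Cam's lemmas [van der Vaart (1998), Chapters 6 and 7] show that $P_h$ and $P_q$ are mutually contiguous, that
$$\Lambda_h:=\log(L_h/L_q)=h(aW+bZ)-h^2/2+o_P(1), \tag{13}$$
and that $(W,Z)\Rightarrow N((ah,bh),I_2)$ under $P_h$.

Let $g$ be a bounded approximation to $w^\perp$ with mean zero and variance one under $q$. Define
$$M_\tau=\prod_{i=1}^n\big(1+\tau g(x_i)/\sqrt n\big),\qquad V=\Big\{\theta:\sqrt n\int f_\theta g>d\Big\}.$$
The quantities $m,d,h,g$ will be fixed in that order. Constants $C$ depend only on $q$. All estimates hold for large $n$, uniformly in the prior and in $t\in J=[nK-m,\,nK+\sigma\sqrt n]$.

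*Step 1: anticoncentration.* Let $p$ be $q$ or $q_{h,n}$. There are $c_-<c_+$ and $\kappa>0$, depending only on $q$, such that both $\{\log p<c_-\}$ and $\{\log p>c_+\}$ have $q$-probability above $4\kappa$. Let $H$ be the event that each set contains at least $2\kappa n$ observations. Then $P_y(H^c)$ is exponentially small whenever $\|y-q\|_1\le\kappa$. For every density $y$,
$$\sup_uP_y(H,\ u\le\log L_p\le u+1)\le C/\sqrt n. \tag{14}$$
If $y$ gives both sets mass at least $\kappa$, this is the Kolmogorov–Rogozin inequality [Petrov (1975), Chapter III]. Otherwise $P_y(H)$ is exponentially small.

For fixed real $u$ and $\tau$, it follows that
$$P_p(B_\rho>e^{t-2},\ L_p\le e^{t-u})\le Ce^{-u}/\sqrt n, \tag{15}$$
$$\int L_qM_\tau1_{\{B_\rho>e^{t-2},\ L_q\le e^{t-u}\}}\le Ce^{\tau d-u}/\sqrt n. \tag{16}$$
Here (15) holds for all $\rho$ and all real $t$. Inequality (16) holds if $\tau<0$ and $\rho(V)=1$, or if $\tau>0$ and $\rho(V^c)=1$.

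To obtain these bounds, discard $H^c$, replace the indicator of $B_\rho>e^{t-2}$ by $e^{2-t}B_\rho$, and sum (14) over unit intervals. For (16), note that $L_qM_\tau$ is the likelihood of a density near $q$, while $L_{f_\theta}M_\tau$ is at most $e^{\tau d}$ times the likelihood of some density.

*Step 2: optimality under $q$ makes the mass of $V$ small.* By (2) and (15),
$$\mu_q(t,t+m]\ge P_q(t<S\le t+m)-C/\sqrt n.$$
The lattice and nonlattice local limit theorems [Durrett (2019), Section 3.5] bound the first term below by $m/(C\sqrt n)$ for each sufficiently large fixed $m$. Fix $m\ge3$ so that $\mu_q(t,t+m]\ge1/\sqrt n$.

Split the event defining $\omega_q(V,L_q)$ at $S=t-u$, with $u>0$. On the lower part use (15). On the upper part use the Cauchy–Schwarz inequality with weights $M_{-1}$ and $1/M_{-1}$. The first factor is bounded by (16). The second is bounded by (14), since $L_q/M_{-1}$ is $e+o(1)$ times the likelihood of a density near $q$. Thus
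$$\sqrt n\,\omega_q(V,L_q)\le Ce^{-u}+C\big[e^{5m-d}(u+5m+1)\big]^{1/2}.$$
Choose $u$ and then $d$ to make this less than $e^{-4m}$. The two parts of Lemma 1 now give, with $h'=b^2h$,
$$\mu_h(t+m,t+2m]\le\omega_h\big(V^c,\ (L_h+L_{h'})/2\big),\qquad t\in J. \tag{17}$$

*Step 3: this is incompatible with optimality under $P_h$.* By (2), (13) and (15),
$$\mu_h(nK,\,nK+\sigma\sqrt n]\to\Pi_h:=P(0<N(ah,1)\le1)\ge e^{-a^2h^2/2-O(h)}. \tag{18}$$
Take $h$ large and $\tau=bh$. Let $\Omega$ be the event on which

- $|Z-bh|\le\sqrt h$;
- the remainders in (13) for $h$ and $h'$ have absolute value at most one;
- $|\log M_\tau-\tau Z+\tau^2/2|\le1$.

Choose $g$ so close to $w^\perp$ that the last condition fails with limiting $P_h$-probability at most $e^{-h^2}$.

Sum (17) over the $O(\sqrt n)$ points $t=nK-m,\,nK,\,nK+m,\dots$ of $J$. Each event on the right requires $L_h,L_{h'}\le2e^{t+5m}$. Split it into three parts.

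First, the parts with $L_h\le e^{t-h^2}$ contribute $O(e^{-h^2})$ in total, by (15).

Second, consider the remaining parts outside $\Omega$. They lie in the events $\Omega^c\cap\{e^{t-h^2}<L_h\le2e^{t+5m}\}$, which do not involve the prior. An outcome belongs to at most $h^2+7$ of these events, and only if $W$ is within $o_P(1)$ of $[0,1]$. Their limiting contribution is therefore at most
$$(h^2+7)\big(2e^{-h/2}\Pi_h+e^{-h^2}\big).$$

Third, on what is left, $\Omega$ holds and $|W|\le2$. There
$$\Lambda_h-\log M_\tau=-a^2h^2/2+O(h^{3/2}),\qquad \Lambda_{h'}=b^4h^2/2+O(h^{3/2}).$$
The bound on $L_{h'}$ gives $S\le t-b^4h^2/2+O(h^{3/2})$. By (16), these parts contribute at most
$$\exp[-a^2h^2/2-b^4h^2/2+O(h^{3/2})].$$

Each contribution is $o(\Pi_h)$ as $h\to\infty$, contradicting (18). ∎

Let $\mathcal D\subset\mathcal L$ be a compact set of strictly positive nonconstant functions. For $l\in\mathcal D$ and $0<\lambda<1$, the quantity $K(l^\lambda/\int l^\lambda)$ is jointly continuous and increases strictly from zero with $\lambda$. Fix a positive number below its minimum over $\mathcal D$ at $\lambda=1/2$. Let $\Delta(l)$ be the normalized power of $l$ at which this number is attained. Then $\Delta:\mathcal D\to L^1$ is continuous, and $\Delta(l)=\Delta(l')$ exactly when $l\sim l'$.

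**Lemma 10.** *The set $\Delta(\mathcal D)$ is totally disconnected.*

*Proof.* Let $\mathcal K$ be the set of finite values of $K$ on $\mathcal Q$, and let $q_k$ be the element with value $k$. By (8), $k\mapsto q_k$ extends continuously in $L^1$ to $\overline{\mathcal K}$. Fix $k_0\in\mathcal K$ that is not its largest element, and put $J=\overline{\mathcal K}\cap[k_0-\varepsilon,k_0+\varepsilon]$ with $\varepsilon$ small.

For $k\in J$, inequality (8) and lower semicontinuity give $D(q_{k'}\|q_k)<\infty$ for a larger $k'\in\mathcal K$. So $q_k>0$, and $q_k\in\mathcal Q$.

If $0<v<\operatorname{Var}_{q_k}(\log q_k)$, Fatou's lemma gives $\psi_q''(\lambda)\ge v$ for $q$ near $q_k$ and $\lambda<1$ near one. By (7), for $k'<k''$ in $\mathcal K$ close to $k$,
$$\|\sqrt{q_{k''}}-\sqrt{q_{k'}}\|_2^2\le2F_{q_{k''}}(k')\le(k''-k')^2/v. \tag{19}$$
For small $\varepsilon$, the map $\xi(k)=\sqrt{q_k}$ is thus Lipschitz on $J$. Extend it linearly across gaps.

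A Lipschitz curve in a Hilbert space is differentiable almost everywhere. Consider a density point $k$ of $J$ at which $\xi$ is differentiable. If the variance at $q_k$ is infinite, (19) gives $\xi'(k)=0$. Otherwise Lemma 9 applies. Hence, for almost every $k\in J$, there are constants $c_1,c_2$ with
$$\xi'=\xi\,(c_1\log\xi+c_2). \tag{20}$$

For bounded $\varphi$, the function
$$m_\varphi(\xi,\kappa)=\int\varphi|\xi|^\kappa\Big/\int|\xi|^\kappa$$
is continuously differentiable on $(L^2\setminus\{0\})\times(1,2)$. For $\varphi_0=1_{\{q_{k_0}>1\}}$, its $\kappa$-derivative at $(\xi(k_0),3/2)$ is positive. After shrinking $\varepsilon$, the implicit function theorem gives a Lipschitz function $\kappa(k)$, with $\kappa(k_0)=3/2$, that holds $m_{\varphi_0}$ constant.

Put $\Phi_\varphi(k)=m_\varphi(\xi(k),\kappa(k))$. By (20), almost everywhere on $J$,
$$\Phi_\varphi'=(\kappa c_1+\kappa')\operatorname{Cov}(\varphi,\log\xi),$$
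where the covariance is taken under the density proportional to $\xi^\kappa$. The case $\varphi=\varphi_0$ shows that the first factor vanishes. Each $\Phi_\varphi$ is Lipschitz, so $\Phi_\varphi(J)$ is Lebesgue null.

If all $\Phi_\varphi$ agree at $k,k'\in J$, then $q_k\sim q_{k'}$. Conversely, if $q_k\sim q_{k'}$, then $\xi(k')$ is proportional to $\xi(k)^\nu$. Here $\nu$ is near one, because both functions are close to the nonconstant function $\xi(k_0)$. Local uniqueness in the implicit function theorem then shows that all $\Phi_\varphi$ agree.

The $\Phi_\varphi$ therefore induce continuous functions on the compact set $\Delta(\mathcal D\cap\{q_k:k\in J\})$. They separate points and have null ranges, so this set is totally disconnected.

By Lemma 4, countably many such sets and at most two further points cover $\Delta(\mathcal D)$. A metric space that is a countable union of compact totally disconnected sets is totally disconnected, by the sum theorem for dimension zero [Hurewicz and Wallman (1941), Chapter II]. ∎

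### 2.5. Proof of part 1 of Theorem 1

Let $p\ne q$ belong to $\{f_\theta\}$. By Lemma 3, they may be labeled so that $K(p)<K(q)$. By Lemma 8, each $r\in[K(p),K(q))$ has an optimal element $l_r$, and one may take $l_{K(p)}=p$.

Fix $r_1\in(K(p),K(q))$, and let $\mathcal D$ consist of all elements optimal at some rate in $[K(p),r_1]$. By Lemmas 4 and 6, $\mathcal D$ is compact and its elements are positive and nonconstant. The same lemmas show that $r\mapsto\Delta(l_r)$ does not depend on the choice of $l_r$ and has a compact graph. This map is therefore continuous, and Lemma 10 makes it constant. Hence $l_r\sim p$ for all $r\in[K(p),K(q))$.

Let $r\uparrow K(q)$, and choose $s\in(r,K(q))$ with $s-r\to0$. By (6),
$$D(y_{q,s}\|l_r)\le K(y_{q,s})-r=F_q(s)+s-r\to0.$$
Since $y_{q,s}\to q$, it follows that $l_r\to q$ in probability. So $\log q=a\log p+b$ with $a\ge0$, and $a\ne0$ because $q\ne1$.

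All $f_\theta$ thus have the same direction. Taking $T$ to be the logarithm of any one of them gives (1). ∎

## 3. Examples

In each example, one likelihood ratio rejection region contains all the others. It then contains the region of every mixture, which is the sufficient condition of Nikooienejad and Johnson (2021).

### 3.1. Bounded thresholds

Let $P_0=N(0,1)$ and $f_\theta=e^{\theta x-\theta^2/2}$ for $\theta>0$. Given $\Gamma>1$, put $\theta_1=2+\sqrt{2\log\Gamma}$ and add the alternative
$$q(x)=f_{\theta_1}(x)\big[1+\tfrac12\sin(x-\theta_1)\big]\le e^2f_{\theta_1}(x).$$
For $1<\gamma\le\Gamma$, the largest region among the $f_\theta$ is $\{\bar x>\theta^*\}$, where $\theta^*=\sqrt{2\log(\gamma)/n}$. Outside this region,
$$n^{-1}\log L_q\le2+\tfrac12(\theta^*)^2-\tfrac12(\theta_1-\theta^*)^2\le n^{-1}\log\gamma.$$
A UMPBT($\gamma$) thus exists for every $n$ and every $\gamma\in(1,\Gamma]$, although (1) fails.

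### 3.2. Bounded sample sizes

Let $P_0$ be uniform on $\{0,1,2\}$ and fix $N$. Take two alternatives whose log densities are, up to additive constants, $(0,1,N+1)$ and $(0,1,N+2)$. For $n\le N$, both likelihood ratios order samples first by the number of twos and then by the number of ones. Their rejection regions are nested. A UMPBT($\gamma$) therefore exists for all $\gamma>1$ and all $n\le N$, although (1) fails.

### 3.3. Unequal supports

Let $P_0$ be uniform on $(0,1)$, with alternatives uniform on $(0,1/2)$ and on $(0,1/3)$. Each likelihood ratio rejection region is empty, $(0,1/2)^n$ or $(0,1/3)^n$. UMPBTs exist for all $n$ and $\gamma>1$, so positivity of the densities cannot be omitted.

## 4. Discussion

For a point null and i.i.d. sampling with common support, Theorem 1 shows that Johnson's exponential family construction cannot be extended to a larger class of models at all sample sizes and thresholds. If even two alternatives have different directions, a UMPBT fails to exist along a sequence of pairs $(n,\gamma)$ with both coordinates tending to infinity. This covers two-sided alternatives and multiparameter families. It also covers repeated sampling from a noncentral $\chi^2$ distribution, for which UMPBTs do exist with one observation.

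The theorem does not locate the pairs $(n,\gamma)$ at which existence fails in a given model, and Section 3 shows that they can be arbitrarily large. It also does not treat composite null hypotheses formed by integrating over nuisance parameters, because the null distribution is then no longer a product measure.
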